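# Linear-time dictionary matching with errors: algorithms and lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dictionary matching with $k$ errors we preprocess patterns of total length $m$ over an alphabet of size $\sigma$. A query is a text of length $n$, and asks for the $occ$ occurrences of patterns with at most $k$ mismatches, or at most $k$ edits. For $k=0$ the Aho–Corasick automaton takes time $O(n+occ)$. For $k\ge1$ the known structures of near-linear size are slower by at least a logarithmic factor. We determine when this slowdown can be avoided: for every constant $k\ge1$, space $m\log^{O(1)}m$ and query time $O(n+occ)$ can be achieved together if and only if $\sigma=\log^{O(1)}m$. For one error and a constant alphabet we obtain the optimal bounds, $O(m)$ words and $O(n+occ)$ time. For large alphabets we prove that every structure of near-linear size, even a randomized one, needs $\Omega(n(\log m/\log\log m)^{k/(k+1)})$ cell probes. For pointer structures the exponent rises to $k$, which is tight for mismatches up to powers of $\log\log m$. The same method rules out linear-time matching of rectangular patterns in near-linear space.

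## 1 Introduction

The dictionary matching problem asks for a data structure on $d$ patterns of total length $m$ that finds all their occurrences in a query text of length $n$. The automaton of Aho and Corasick [3] (AC for short) solves it in $O(m)$ words and $O(n+occ)$ time. We study whether such bounds survive when an occurrence may contain a constant number $k$ of errors.

For one error, Amir et al. [4] gave a structure that spends polylogarithmic time per text character. Ferragina, Muthukrishnan and de Berg [15] obtained time $O(n\log\log m+occ)$, using $O(m^{1+\varepsilon})$ words. For every constant $k$, the errata trees of Cole, Gottlieb and Lewenstein [14] use $O(m+d\log^kd)$ words and answer in time $O(n\log^kd\log\log m+occ)$. Later work treated the compressed [19] and streaming [17] settings, without improving the query time. Recent improvements of errata trees [10, 23] concern the space of text indexing, where the text is preprocessed and the pattern is the query.

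To our knowledge, it has remained open whether near-linear space allows time $O(n+occ)$, even for $k=1$. The lower bounds of Cohen-Addad, Feuilloley and Starikovskaya [13] require $k$ to grow with the input. One-error matching reduces to one rectangle stabbing query per text position, and Pătraşcu [26] proved that stabbing is hard. This does not give a superlinear bound for matching, because the queries at consecutive positions are strongly correlated.

We answer the question for every constant $k$. On the positive side we prove two results:

1. Time $O(n+occ)$ is achievable in $m\sigma^k\log^{O(1)}m$ words. If all patterns have at least a certain polylogarithmic length, then $O(m)$ words suffice for every alphabet.
2. For one error, $O(m\sigma\log\sigma)$ words suffice. On constant alphabets one error therefore costs nothing asymptotically.

On the negative side we prove two more:

3. Time $O(n+occ)$ requires space $m\sigma^{\Omega(1)}$, up to a logarithmic factor. On large alphabets and in near-linear space, a single mismatch already forces time $\Omega(n\sqrt{\log m/\log\log m})$. These bounds are unconditional.
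4. Among structures of near-linear size that reach their output by following pointers, errata trees are optimal on large alphabets, up to powers of $\log\log m$.

Our method also applies to exact matching of two-dimensional patterns of arbitrary heights and widths. Idury and Schäffer [20] solved that problem with a polylogarithmic overhead per text cell. We show that an overhead of this kind is necessary in near-linear space.

The results are theoretical, and the hidden constants grow exponentially with $k$. We bound space and worst-case query time. The structures can be built in polynomial expected time, which we do not try to optimize.

## 2 Outline of the results

### 2.1 Problem definition, notation and models

We write $[a]=\{0,\dots,a-1\}$. Logarithms are binary, $k\ge1$ is a constant, and $m$ is assumed to be sufficiently large. Strings are indexed from $0$. The fragment $X[i..j)$ excludes position $j$, and $X[i..]$ is a suffix. The length of the longest common prefix of $X$ and $Y$ is $\mathrm{lcp}(X,Y)$.

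The patterns are distinct nonempty strings over $[\sigma]$, where $2\le\sigma\le m$. The text $T$ is over the same alphabet. The distance $\mathrm{dist}$ is either the Hamming distance (infinite for different lengths) or the edit distance. All our theorems on strings hold for both. An *occurrence* is a triple $(P,i,e)$ with $P$ a pattern, $0\le i<e\le n$ and $\mathrm{dist}(P,T[i..e))\le k$. Counting only the pairs $(P,e)$ would change $occ$ by a factor of at most $2k+1$.

The upper bounds are for the word RAM with words of $\Omega(\log(n+m))$ bits. Queries are deterministic and may use $O(n)$ additional words.

A *cell-probe structure* has $S\ge m$ cells of $w\ge\log m$ bits. A query knows the text and pays only for the cells it reads. It has only to decide whether $occ>0$. Preprocessing and queries may share random bits, and each query may err with probability $1/3$. A structure that reports in time $t+O(occ)$ decides with $O(t)$ probes, since it can be stopped when it runs too long.

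A *pointer structure* [12] is a directed graph with $S\ge m$ nodes and out-degree at most two. Each node is labelled by at most one pattern. For every pattern that occurs, the query must visit a node with that label. We let the query know the whole graph and, as in [2], jump to arbitrary nodes. The structure has *search cost* $t$ if every query makes at most $t$ jumps and visits at most $t+\alpha\cdot occ$ nodes, for a fixed integer $\alpha$. In this model we put $w=\log m$.

In both models we write $\rho=Sw/m$.

### 2.2 Results

**Theorem 1.** Dictionary matching with $k$ errors can be solved with query time $O(n+occ)$ in $O(m\sigma^k\log^{2k(k+2)}m)$ words. If every pattern has length at least $\log^{4k+8}m$, then $O(m)$ words suffice.

**Theorem 2.** Dictionary matching with one error can be solved with query time $O(n+occ)$ in $O(m\sigma\log\sigma)$ words.

The next theorem shows that a polynomial dependence on $\sigma$ is necessary. In Theorems 3 to 5, $c$ is a sufficiently large constant that depends only on $k$.

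**Theorem 3.** Suppose that $\rho^c\le\sigma\le m$ and $\log m\le n\le m/\rho^c$. Every cell-probe structure for dictionary matching with $k$ errors needs

$$\Omega\left(n\cdot\min\left\{\frac{\log\sigma}{\log\rho},\ \Big(\frac{\log m}{\log\rho}\Big)^{k/(k+1)}\right\}\right)$$

probes on texts of length $n$.

In near-linear space the bound holds for texts almost as long as the dictionary. It therefore also excludes query times such as $O(n+m^{1-\varepsilon}+occ)$ on large alphabets. Theorems 1 and 3 together give the following characterization.

**Corollary 1.** Let $w=\Theta(\log m)$ and $n\le m$. Query time $O(n+occ)$ requires $\Omega(m\sigma^{\varepsilon}/\log m)$ words, where $\varepsilon>0$ depends only on $k$ and on the constant in the query time. This query time is achievable in $m\log^{O(1)}m$ words if and only if $\sigma=\log^{O(1)}m$.

For pointer structures we obtain a larger bound.

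**Theorem 4.** Under the assumptions of Theorem 3, every pointer structure has search cost $\Omega(n(\log m/\log\rho)^k)$.

Errata trees for mismatches report by following pointers from the nodes that their searches locate. For near-linear space, Theorem 4 matches their query time within a factor $O((\log\log m)^{k+1})$.

**Theorem 5.** Consider exact matching of rectangular patterns of total area $m$, over an alphabet of size $m$, in square texts of $n$ cells. If $\log m\le n\le m/\rho^c$, then every cell-probe structure needs $\Omega(n(\log m/\log\rho)^{1/3})$ probes.

## 3 Components

This section collects the known tools used by our data structures.

### 3.1 String comparisons

Let $Z$ be the concatenation of all patterns and all letters, so that $|Z|\le2m$. A *stored string* is a concatenation of $O(1)$ fragments of $Z$. A *query string* may also use fragments of $T$. Both take $O(1)$ words. The next three lemmas apply equally to reversed strings.

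**Lemma 1.** With $O(m)$ words, and after $O(n)$ time spent on $T$, we can do the following in constant time for a stored string and a query string: compute their lcp, compare them lexicographically, and test whether their distance is at most $k$.

**Proof.** Store the suffix tree of $Z$ with suffix links, constant-time lowest common ancestors [18], and perfect hashing for the children [16]. The matching statistics algorithm [18] computes, in $O(n)$ total time, the length $\ell_i$ of the longest prefix of each $T[i..]$ that occurs in $Z$, and a position $p_i$ where it occurs. Then

$$\mathrm{lcp}(T[i..],Z[p..])=\min\{\ell_i,\mathrm{lcp}(Z[p_i..],Z[p..])\}.$$

Concatenations are compared fragment by fragment. The distance test takes $O(k^2)$ lcp computations [24]. ∎

**Lemma 2.** A set of $N\le m^{O(1)}$ stored strings can be kept in $O(N)$ further words so that, after $O(n)$ time spent on $T$, any fragment of $T$ can be looked up in the set in constant time.

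**Proof.** Choose a Karp–Rabin function [21] with $O(\log m)$-bit values that is injective on the members of each length. Put the pairs (length, fingerprint) in a perfect hash table. Linear preprocessing of $T$ gives the fingerprint of any fragment in constant time. A hit in the table is verified by Lemma 1. ∎

The next lemma is the z-fast trie of Belazzougui, Boldi, Pagh and Vigna [9], with every step verified. Take the compacted trie of a set of stored strings, in which every member is an explicit node. We identify nodes with their strings. The *locus* of $R$ is the deepest explicit node that is a prefix of $R$.

**Lemma 3.** For $N\le m^{O(1)}$ stored strings of length at most $L$, with $O(N)$ further words and after $O(n)$ time spent on $T$, the locus of any suffix $R$ of $T$ can be found in time $O(1+\log L)$.

**Proof.** For a node $u$ with parent $u'$, let $f$ be the integer in $(|u'|,|u|]$ divisible by the largest power of two. The *handle* of $u$ is $u[0..f)$. Store the handles by Lemma 2.

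Start with $v$ at the root. For $j=\lceil\log L\rceil,\dots,0$, let $f$ be the least multiple of $2^j$ above $|v|$. If $R[0..f)$ is the handle of a node $u$, and $u$ is a prefix of $R$, set $v=u$.

Let $v^*$ be the locus. We claim that before step $j$ the interval $(|v|,|v^*|]$ contains no multiple of $2^{j+1}$. This holds initially. If $f>|v^*|$, the interval contains no multiple of $2^j$ either. Otherwise $f$ is the only such multiple, so it is the handle length of the edge at depth $f$ on the path to $v^*$. The step then moves $v$ to depth at least $f$. After step $0$ the interval is empty. ∎

### 3.2 Data structure components

**Lemma 4** [3, 7]**.** For $N$ strings of total length at most $m'$, where $m'\ge\sigma$, exact dictionary matching can be solved with query time $O(n+occ)$ in $O(m'\log\sigma+N\log m')$ bits. In particular, $O(m')$ words suffice.

**Lemma 5** [27]**.** A set of $N$ axis-parallel rectangles with word-size integer coordinates can be stored in $O(N)$ words so that the $f$ rectangles containing a query point are reported in time $O(\log N/\log\log N+f)$.

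## 4 Matching with $k$ errors

### 4.1 Overview

We now prove Theorem 1. We use the block technique of Belazzougui [8] for exact matching. The text is cut every $b$ characters, each pattern is split in about $b$ ways, and one two-sided query at each cut finds the occurrences that cross it. We make this query tolerate errors on both sides, at a polylogarithmic cost that does not depend on $b$. Taking $b$ equal to that cost gives linear time. Patterns shorter than a block are handled by listing their neighbours. A related combination of sampled positions and errata trees was used for text indexing by Chan et al. [11].

### 4.2 Approximate prefix queries

Write $X\preceq_jR$ if $X$ is within distance $j$ of some prefix of $R$, possibly the empty one. The following lemma is a form of the errata tree [14] that can be nested. Like the version in [10], it compares strings with pivots and alters both the stored strings and the query.

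**Lemma 6.** Fix $j\ge0$, and consider $N\le m$ items, each carrying a stored string. There is a family of lists of items, and a search structure, of total size $O(N\log^{2j+2}m)$ with the following property. Given a query string $R$, it returns in time $O(\log^{2j+2}m)$ pointers to lists whose union is the set of items whose string $X$ satisfies $X\preceq_jR$. No list repeats an item, and each item is returned at most $3^j$ times.

**Proof.** A *move* is a pair $(\alpha,\beta)$. For the Hamming distance the only move is $(1,1)$. For the edit distance we also have $(1,0)$ and $(0,1)$. We use two standard facts.

- For any string $V$, we have $VX\preceq_jVR$ if and only if $X\preceq_jR$.
- Suppose that $f=\mathrm{lcp}(X,R)<|X|$. Then $X\preceq_jR$ if and only if $j\ge1$ and some move with $f+\beta\le|R|$ satisfies $X[f+\alpha..]\preceq_{j-1}R[f+\beta..]$.

The second fact follows from the first by removing the common prefix and considering the first operation of an optimal alignment.

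Sort the items by their strings and build a balanced binary tree on this order. A *group* is a pair $(I,Y)$, where $I$ is the set of items below a node and $Y$ is the first or the last string of $I$.

A query locates $R$ by binary search. It partitions the items on each side of $R$ into $O(\log m)$ node sets $I$, and takes as $Y$ the end of $I$ nearest to $R$. For every string $X$ of $I$, the string $Y$ lies between $X$ and $R$. Hence

$$\mathrm{lcp}(X,R)=\min\{g,h\},\qquad\text{where } g=\mathrm{lcp}(X,Y),\quad h=\mathrm{lcp}(Y,R).$$

The value $g$ is known during preprocessing, and $h$ is common to the group. The items of the group fall into four classes. In class 0 we have $g=|X|\le h$, so $X$ is a prefix of $R$ and must be reported. In the other classes the two facts show that $X\preceq_jR$ if and only if $j\ge1$ and some move satisfies the condition below.

- Class 1: $g>h$. The condition is $h+\beta\le|R|$ and $X\preceq_{j-1}Y[0..h+\alpha)\,R[h+\beta..]$.
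- Class 2: $g=h<|X|$. The condition is $h+\beta\le|R|$ and $X[g+\alpha..]\preceq_{j-1}R[h+\beta..]$.
- Class 3: $g<h$ and $g<|X|$. The condition is $Y[0..g+\beta)\,X[g+\alpha..]\preceq_{j-1}R$.

In each case the left side is a stored string that does not depend on $R$. The right side is a query string that does not depend on $X$.

For each group we keep four sequences sorted by $g$. They hold, respectively, the items with $g=|X|$, all items, the items with $g<|X|$, and the items with $g<\min\{|X|,|Y|\}$. For any $h$, each class is a contiguous part of its sequence. Build a balanced tree on each sequence. For class 0, a node stores the list of its items. For the other classes, if $j\ge1$, a node stores for each move the structure with parameter $j-1$ on the left sides of its items. The query covers each class by $O(\log m)$ nodes, and returns their lists or recurses on the right sides.

An item lies in $O(\log^2m)$ nodes over all groups, and a query uses $O(\log^2m)$ nodes. Induction on $j$ gives the size and the time. In a query, an item lies in exactly one of the nodes used, and is passed to at most three recursive calls. This gives the bound $3^j$. The recursion has constant depth, so all strings have $O(1)$ fragments. ∎

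### 4.3 The data structure

Let $b=\lceil\log m\rceil^{2k+4}$. A pattern is *long* if its length is at least $b+k$, and *short* otherwise. Besides the structure of Lemma 1, we keep the following components.

1. The structure of Lemma 4 on all nonempty strings within distance $k$ of a short pattern. Each such string has the list of the short patterns within distance $k$ of it.
2. For each $k_1\in[k+1]$, the structure of Lemma 6 with parameter $k_1$. Its items are the pairs $(P,j)$ with $P$ long and $j\in[b+k]$. The string of $(P,j)$ is the reverse of $P[0..j)$.
3. For each list of component 2, the structure of Lemma 6 with parameter $k-k_1$ on the items of that list. Here the string of $(P,j)$ is $P[j..]$.

Component 1 reports the occurrences of the short patterns. If $n<b$, no long pattern occurs. Otherwise we do the following at each *cut* $x$, that is, at each multiple of $b$ in $[n]$.

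1. For each $k_1$, query component 2 with the reverse of $T[0..x)$.
2. For each list returned, query its structure in component 3 with $T[x..]$, and read the resulting lists.
3. For each item $(P,j)$ read, consider the positions $i\ge0$ with $x-b<i\le x$ and $|x-i-j|\le k$. Unless $(P,i)$ has already been examined, test its at most $2k+1$ possible end positions by Lemma 1 and report the occurrences.

Examined pairs are marked in a bit table indexed by $(P,x-i)$. The marks are undone after each cut.

### 4.4 Analysis

**Correctness.** Every reported occurrence of a long pattern has been verified. Conversely, let $(P,i,e)$ be such an occurrence. Then $e-i\ge b$, so the least multiple $x\ge i$ of $b$ satisfies $x<e$ and is a cut. An optimal alignment splits $P$ at a position $j$ such that, for some $k_1$,

$$\mathrm{dist}(P[0..j),T[i..x))\le k_1,\qquad\mathrm{dist}(P[j..],T[x..e))\le k-k_1.$$

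It follows that $|x-i-j|\le k$ and $j<b+k$. Thus $(P,j)$ is read at $x$, and the occurrence is reported. No other cut examines position $i$.

**Query time.** Finding the lists at one cut takes time $O(\log^{2k_1+2}m\cdot\log^{2(k-k_1)+2}m)=O(b)$. This is $O(n)$ over all cuts.

If $(P,j)$ is read at $x$, the alignments of its two parts form an occurrence $(P,i,e)$ with $i\le x$ and $|x-i-j|\le k$. Charge the item to that occurrence. Since $x<i+b+2k$, an occurrence is charged for $O(1)$ choices of $x$, $j$ and $k_1$, at most $3^k$ times for each. The total time is $O(n+occ)$.

**Space usage.** If there are $d'$ long patterns, there are $d'(b+k)\le m$ items. Components 2 and 3 take $O(d'b^2)$ words. This is always $O(mb)$. It is $O(m)$ when all patterns have length at least $\log^{4k+8}m$, and component 1 is then empty. A short pattern $P$ has $O((b\sigma)^k)$ neighbours, each of length $O(|P|)$. So component 1 takes $O(mb^k\sigma^k)$ words. This proves Theorem 1.

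## 5 Matching with one error in less space

### 5.1 Overview

We now prove Theorem 2. There are $O(m\sigma)$ pairs $(P,X)$ with $P$ a pattern, $X$ nonempty and $\mathrm{dist}(P,X)\le1$. Each such $X$ is a stored string with at most three fragments. Let $\mathcal N$ be the set of these strings, and keep with each of them the list of its patterns. It suffices to find the exact occurrences of the strings of $\mathcal N$.

We can afford only a few words per string, so we cannot split each string in $b$ ways. We split it once, at a position determined by the nearby letters. This is the principle of synchronizing sets [22]. We need a rule that is fixed before the text is known and that selects few positions in every text. We obtain it from a colour reduction in the style of Linial [25] and the ruling sets of Awerbuch et al. [5].

### 5.2 Anchors

Fix an integer $1\le\tau\le\lceil\log m\rceil$. A string is *periodic* if it has a period at most $\tau$.

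**Lemma 7.** Let $V$ be periodic with $|V|>2\tau$. If $V$ without its last letter has a period $p\le\tau$, then $V$ has period $p$.

**Proof.** Let $p'\le\tau$ be a period of $V$, and let $e=|V|-1$. Then $V[e]=V[e-p']=V[e-p'-p]=V[e-p]$. ∎

**Lemma 8.** There are an integer $r=O(\log\log m)$, independent of $\tau$, and a set of strings called *anchors*, of lengths $3\tau+1$ and $(2r+5)\tau$, such that:

1. in any text of length $n$, anchors start at $O(n/\tau)$ positions;
2. every non-periodic string of length at least $(4r+5)\tau$ contains an anchor.

**Proof.** The anchors are the breaks and the markers defined below.

*Breaks.* A *right break* is a non-periodic string of length $3\tau+1$ whose first $3\tau$ letters form a periodic string. A *left break* is the reverse of a right break.

Suppose that right breaks start in a text at $i$ and $i'$, with $i<i'\le i+\tau$. Let $p\le\tau$ be a period of $T[i..i+3\tau)$. The fragment $T[i'..i+3\tau+1)$ is periodic, because it lies in the first $3\tau$ letters of the second break. By Lemma 7 it has period $p$. Then the first break has period $p$, a contradiction. So right breaks are more than $\tau$ apart, and the same holds for left breaks.

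Call a string *free* if it has no periodic fragment of length $3\tau$. Suppose that a string is neither free nor periodic. Extend a periodic fragment of length $3\tau$ as far as its period continues. It stops inside the string on at least one side. By Lemma 7 or its mirror image, there is a break at that place.

*Markers.* Let $V$ be free. For $0\le i\le|V|-3\tau$, read $V[i..i+3\tau)$ as an integer $x_i<\sigma^{3\tau}$. Two distinct positions are *adjacent* if they are at most $\tau$ apart. Adjacent positions have different values, since $V$ is free.

Let $p_i$ be the least prime that divides no difference $x_i-x_j$ with $j$ adjacent to $i$. These differences have at most $6\tau^2\log\sigma$ prime factors in all, so $p_i=\log^{O(1)}m$. Give position $i$ the colour $(p_i,x_i\bmod p_i)$. Adjacent positions have different colours, and a colour can be written with a fixed number $r=O(\log\log m)$ of bits.

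Initially all positions are alive. In round $t=1,\dots,r$, a live position dies if bit $t$ of its colour is $1$ and it has a live adjacent position whose bit $t$ is $0$. This process has three properties.

- No two survivors are adjacent, since their colours differ in some bit.
- Every position is within $r\tau$ of a survivor, since a position that dies has an adjacent position that outlives that round.
- The state of $i$ after round $t$ depends only on the values $x_j$ with $|i-j|\le(t+1)\tau$, by induction on $t$.

A *marker* is a free string of length $(2r+5)\tau$ in which position $(r+1)\tau$ survives. By the third property, a fragment of this length in a free string $V$ is a marker exactly when its position $(r+1)\tau$ survives in the process run on $V$.

If two markers started at most $\tau$ apart in a text, their union would be a free string with adjacent survivors. This completes claim 1. A free string of length at least $(4r+5)\tau$ has a survivor within $r\tau$ of position $(2r+1)\tau$. The marker around that survivor fits in the string. This completes claim 2. ∎

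### 5.3 The data structure

Let $\tau_1=\lceil\log m/\log\log m\rceil$, $\tau_2=\lceil\log m\rceil$ and $\lambda_i=(4r+5)\tau_i$. The strings of $\mathcal N$ shorter than $\lambda_1=O(\log m)$ go into the structure of Lemma 4.

The remaining strings form two classes. For lengths in $[\lambda_1,\lambda_2)$ we use $\tau=\tau_1$. For lengths at least $\lambda_2$ we use $\tau=\tau_2$. Each class has the following two components.

1. **Periodic strings.** Group them by their first $2\tau$ letters, and store these prefixes by Lemma 2. Sort each group by length. In a group, every string is a prefix of the next: by Lemma 7, a common prefix of length at least $2\tau$ extends in the same way in both strings.

2. **Non-periodic strings.** Split each such string as $X=X_1X_2$, where $X_2$ starts with an anchor. Store the chosen anchors by Lemma 2. Build the tries of Lemma 3 on the reversed strings $X_1$ and on the strings $X_2$, and number their nodes in preorder. The subtrees of the reverse of $X_1$ and of $X_2$ give two intervals. Store their product as a rectangle by Lemma 5, as in [8].

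At every text position $i$, and for each class, we do two things.

1. Look up $T[i..i+2\tau)$ in component 1. If it has a group, compare the strings of the group with $T[i..]$ in order, reporting them until the first one that is not a prefix.
2. Test by two lookups whether a stored anchor starts at $i$. If so, find the loci of the reverse of $T[0..i)$ and of $T[i..]$. Report the rectangles that contain the pair of their preorder numbers.

### 5.4 Analysis

**Correctness.** The first step finds all periodic strings that start at $i$, because each group is a chain of prefixes. In the second step, the rectangle of $X$ is reported exactly when $X_1$ is a suffix of $T[0..i)$ and $X_2$ is a prefix of $T[i..]$. In every occurrence of $X$, a stored anchor starts at the split position. So each occurrence is reported once.

**Query time.** The first step and the lookups take $O(n+occ)$ time. The searches in the tries take $O(\log\log m)$ time in the first class and $O(\log m)$ in the second. Stabbing takes $O(\log m/\log\log m)$ time plus the output. In both classes this is $O(\tau)$ plus the output. By Lemma 8 it is paid at $O(n/\tau)$ positions.

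**Space usage.** The shortest strings have total length $O(m\sigma\log m)$, so Lemma 4 uses $O(m\sigma\log\sigma)$ words. Every other string takes $O(1)$ words. This proves Theorem 2.

## 6 Cell-probe lower bounds

### 6.1 Overview

A window of about $2L$ letters can match a pattern of length about $L$ at $L$ offsets, with $\Theta(L^k)$ choices for the mismatch positions. We show that, on a large alphabet, a query must spend a probe on a constant fraction of these possibilities. We first prove this for an abstract problem.

An *$(M,L,K)$-family* is a nonempty family $\mathcal F$ of $L$-element subsets of $[M]$ such that, for each $j\ge0$, every set of $L+j$ elements contains at most $1+Kj$ members of $\mathcal F$. We write $D=|\mathcal F|$.

Given an integer $q$, a *key* is a pair $(F,y)$ with $F\in\mathcal F$ and $y\in[q]^F$. A vector $x\in[q]^M$ has the $D$ keys $(F,x|_F)$. In the *key problem* we store a set $\mathcal X$ of keys. A query consists of $r$ vectors, and asks whether any of them has a key in $\mathcal X$.

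**Lemma 9.** Let $B$ be a sufficiently large integer, and let $\Lambda=\log m/\log B\ge5$. Suppose that

$$M,\ D,\ w,\ S/m\le B^{1/4},\qquad L(K+1)+1\le\Lambda,\qquad1\le r\le m/B^4.$$

For $q=\lfloor(m/B)^{1/L}\rfloor$, every cell-probe structure for the key problem needs $\Omega(rD)$ probes.

We put $Q=q^L$. The assumptions give $q\ge B^{K+1}\ge MB^K$. In particular $q\ge L$, so $(1+1/q)^L\le3$ and

$$m/(3B)\le Q\le m/B.\tag{1}$$

Following Pătraşcu [26], we use a batch of queries to solve lopsided set disjointness. There are two obstacles. The keys of a vector overlap heavily, so we must show that a sparse random set of keys still contains many whole vectors (Section 6.3). Also, a long text makes many adaptive probes, and simulating them round by round is too expensive. We therefore describe all the probed cells at once, as in the certificates of Wang and Yin [28]. This requires a form of the disjointness bound that does not assume a communication protocol.

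### 6.2 A disjointness lemma

The proof below adapts the information arguments of [6, 26]. The inputs are $a\in[B]^N$ and $Y=(Y_j)_{j\in[N]}$, with $Y_j\subseteq[B]$.

**Lemma 10.** For sufficiently large $B$ there is no function $\Pi(a,Y)$, depending on random coins $\omega$, with all of the following properties.

1. For each $\omega$, the inputs with a given value of $\Pi$ form a product set $\mathcal A\times\mathcal Y$.
2. For each $\omega$, the function takes at most $2^{N\sqrt B}$ values, and at most $B^{N/10}$ values when $Y$ is fixed.
3. The value of $\Pi$ includes bits $o_i$ for $i\in[N]$. Whenever $a_j\notin Y_j$ for all $j\ne i$, the bit $o_i$ tells whether $a_i\in Y_i$ with probability at least $0.99$.

**Proof.** Consider the following distribution $\mu'$. Choose $\omega$ and a uniform index $i$. Choose $(a_i,Y_i)$ uniformly among all pairs. For $j\ne i$, choose $(a_j,Y_j)$ uniformly among the pairs with $a_j\notin Y_j$. These choices are made independently.

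Let $\mu$ be $\mu'$ conditioned on $a_i\notin Y_i$, an event of probability $1/2$. Under $\mu$ the $N$ pairs are independent, identically distributed, and independent of $(\omega,i)$. Put

$$\Gamma=(\omega,\ i,\ a_{<i},\ Y_{>i},\ \Pi).$$

*Entropies.* All entropies are taken under $\mu$. We have $H(a_j\mid Y_j)\ge\log B-1$ and $H(Y_j\mid a_j)=B-1$. Apply the chain rule to $a$ in increasing order and to $Y$ in decreasing order. With property 2 this gives

$$N\,H(a_i\mid\Gamma)\ge H(a\mid Y,\omega,\Pi)\ge N(0.9\log B-1),$$

$$N\,H(Y_i\mid\Gamma)\ge H(Y\mid a,\omega,\Pi)\ge N(B-2\sqrt B).$$

For a value $\gamma$ of $\Gamma$, let $G_\gamma=\{v:\mu(v\in Y_i\mid\gamma)<1/4\}$. The binary entropy of $1/4$ is below $5/6$, so $H(Y_i\mid\Gamma=\gamma)\le B-|G_\gamma|/6$. Hence $\mathbb E|G_\Gamma|\le12\sqrt B$, and $|G_\Gamma|>B^{3/4}$ has probability at most $12B^{-1/4}$.

Let $\theta$ be the probability that $a_i\in G_\Gamma$ and $|G_\Gamma|\le B^{3/4}$. Then $H(a_i\mid\Gamma)\le1+(1-\theta/4)\log B$, so $\theta\le0.4+8/\log B$. For large $B$ we conclude that $\mu(a_i\in G_\Gamma)\le1/2$.

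Let $z_\gamma$ be the probability of $a_i\in Y_i$ when $a_i$ and $Y_i$ are drawn independently from their marginals under $\mu(\cdot\mid\gamma)$. We have shown that

$$\sum_\gamma\mu(\gamma)z_\gamma\ge\frac12\cdot\frac14=\frac18.$$

*The error.* Under $\mu'$, the inputs $a$ and $Y$ are independent given $(\omega,i,a_{<i},Y_{>i})$. By property 1 they remain independent given $\Gamma$. Let $\pi_\gamma=\mu'(a_i\in Y_i\mid\gamma)$, so that $\mu(\gamma)=2\mu'(\gamma)(1-\pi_\gamma)$.

If $\pi_\gamma\le1/2$, each marginal under $\mu(\cdot\mid\gamma)$ is pointwise at most twice the corresponding marginal under $\mu'(\cdot\mid\gamma)$. Independence then gives $z_\gamma\le4\pi_\gamma$. This inequality is trivial if $\pi_\gamma>1/2$.

The bit $o_i$ is a function of $\Gamma$. Its error probability under $\mu'$ is therefore at least

$$\sum_\gamma\mu'(\gamma)\,\pi_\gamma(1-\pi_\gamma)=\frac12\sum_\gamma\mu(\gamma)\pi_\gamma\ge\frac1{64}.$$

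This contradicts property 3. ∎

### 6.3 Packing vectors into a random set of keys

For a set $A$ of keys, let $\nu(A)$ be the largest number of vectors whose key sets are pairwise disjoint and contained in $A$.

**Lemma 11.** Under the assumptions of Lemma 9, let $A$ contain each key independently with probability $1/B$. Then $\nu(A)\ge2Q/B^2$ with probability at least $1-1/400$.

**Proof.** Take two independent uniform vectors. Let $E$ be the set of coordinates where they agree, and let $I$ be the number of their common keys. Then $I$ is the number of members of $\mathcal F$ contained in $E$. If $F\subseteq E$ for some $F\in\mathcal F$, then $I\le1+K|E\setminus F|$. Summing over $F$ gives

$$\mathbb E\big[B^I\,\mathbf 1_{I\ge1}\big]\le\frac{DB}{Q}\Big(1+\frac{B^K}{q}\Big)^{M-L}\le\frac{3DB}{Q}=:\eta.$$

By (1) we have $\eta\le1$. Draw $R=\lfloor B^D/\eta\rfloor$ independent uniform vectors, and call a vector *good* if all its keys are in $A$. The expected number of good vectors is $z=RB^{-D}$, which lies between $1/(2\eta)$ and $1/\eta$.

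Two vectors with $I$ common keys are both good with probability $B^{I-2D}$. So the expected number of good pairs that share a key is at most $z^2\eta/2\le z/2$. Delete one vector from each such pair. This shows that

$$\mathbb E\,\nu(A)\ge z/2\ge Q/(12DB).$$

Adding or removing a key changes $\nu$ by at most one, and there are $DQ$ keys. By the Efron–Stein inequality the variance of $\nu$ is at most $DQ$. By Chebyshev's inequality, $\nu<Q/(24DB)$ has probability at most $576D^3B^2/Q$. Since $D\le B^{1/4}$ and $Q\ge B^4/3$, this is at most $1/400$ for large $B$. Finally, $Q/(24DB)\ge2Q/B^2$. ∎

### 6.4 Proof of Lemma 9

Take the majority of a constant number of independent copies of the structure, so that its error is at most $1/400$. By (1), we may pad the resulting memory to exactly $S'=QB^2$ cells. Suppose that the resulting queries make at most $\varepsilon rD$ probes, with $\varepsilon=1/300$. We construct a function that contradicts Lemma 10.

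Let $s$ be the least multiple of $r$ that is at least $Q/B^2$. Since $r\le Q/B^2$, we have $s\le2Q/B^2$. Put $N=\lfloor sD/6\rfloor$, so that $6N\le sD\le7N$. The coins $\omega$ consist of the coins of the structure and a uniformly random map $\varphi$ from the keys to $[N]\times[B]$. Given $(a,Y)$, define

$$A=\varphi^{-1}\{(j,a_j):j\in[N]\},\qquad\mathcal X=\varphi^{-1}\{(j,v):j\in[N],\ v\in Y_j\}.$$

The value $\Pi(a,Y)$ is computed as follows.

1. Build the structure for $\mathcal X$.
2. If $\nu(A)\ge s$, choose $s$ vectors with disjoint key sets inside $A$, by a rule that depends only on $A$. Divide them into $s/r$ queries and run these queries. Otherwise run no query.
3. For each $i$, let $o_i$ be the answer of the first query that has a key mapped to $(i,a_i)$. Put $o_i=0$ if there is none.
4. Output the set of probed addresses, their contents, and the bits $o_i$.

*Property 1.* For fixed $\omega$, the memory depends only on $Y$ and the queries depend only on $a$. Suppose that $\Pi(a,Y)=\Pi(a',Y')$. The memories for $Y$ and $Y'$ then agree on the probed cells. So the queries of $a$ run identically on both memories, and $\Pi(a,Y')=\Pi(a,Y)$.

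*Property 2.* At most $\varepsilon sD\le7\varepsilon N$ cells are probed, and $S'/(7\varepsilon N)\le B^4/\varepsilon$. For fixed $Y$, the addresses determine the contents. The number of values is then at most

$$2^N(3B^4/\varepsilon)^{7\varepsilon N}\le B^{N/10}$$

for large $B$, because $28\varepsilon<1/10$. When $Y$ varies, there are at most $B^{N/10}2^{wN}\le2^{N\sqrt B}$ values.

*Property 3.* Fix $(a,Y)$. If $a_j\notin Y_j$ for all $j$, then $A\cap\mathcal X=\varnothing$. All queries are negative, so $o_i=1$ has probability at most $1/400$.

Now let $a_i\in Y_i$. Each key lies in $A$ independently with probability $1/B$. By Lemma 11, step 2 fails to find its vectors with probability at most $1/400$. Given $A$, the first coordinates of $\varphi$ on $A$ are independent and uniform in $[N]$. So the $sD$ chosen keys all miss $(i,a_i)$ with probability at most $\exp(-6)<1/400$. If one of them hits it, that key is in $\mathcal X$, and $o_i$ is the answer to a positive query. This answer is wrong with probability at most $1/400$. The total error is below $0.01$.

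All three properties hold, which is impossible. ∎

### 6.5 Consequences

From now on $B=\lceil\rho^{k+3}\rceil$, with $k=1$ for Theorem 5, and $\Lambda=\log m/\log B$. Then $w$, $S/m$ and $\Lambda$ are at most $\rho\le B^{1/4}$. Also $B$ is large, because $\rho\ge\log m$. By choosing $c$ large we ensure that $n\le m/B^6$ and that $\Lambda$ exceeds any required constant. In Theorems 3 and 4 the same holds for $\log\sigma/\log B$.

**Encoding keys as patterns.** Let $L\ge2$ and $M=2L+k$. Choose $J\ge1$ distinct $k$-element subsets $H$ of $\{1,\dots,L+k-2\}$, called *hole sets*. Let $\mathcal F$ consist of the $D=LJ$ distinct sets

$$F_{u,H}=\{u+p:\ p\in[L+k]\setminus H\},\qquad u\in[L].$$

This is an $(M,L,2J)$-family. Indeed, a set of size $L$ contains at most one member. If $E$ has size $L+j$ with $j\ge1$, and $F_{u,H}\subseteq E$, then $u$ is among the $j+1$ smallest elements of $E$. So $E$ contains at most $(j+1)J\le2Jj$ members.

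The alphabet consists of the pairs in $[M]\times[q]$ and two further letters $\#$ and $\bot$. We call the first component of a pair its *tag*. A vector $x$ is written as the window

$$(0,x_0)(1,x_1)\cdots(M-1,x_{M-1}).$$

A query of $r=\lfloor n/M\rfloor$ vectors is the concatenation of their windows, padded with $\bot$ to length $n$. The pattern of a key $(F_{u,H},y)$ has one letter for each $p=u,\dots,u+L+k-1$. That letter is $(p,y_p)$ if $p\in F_{u,H}$, and $\#$ otherwise.

The text contains no $\#$. In an occurrence, each of the $k$ letters $\#$ must therefore be substituted or deleted, and no other error is allowed. The first and last letters of the pattern are matched exactly. Tags in the text equal positions modulo $M$, so the number of deletions is a multiple of $M$, and hence is zero. It follows that the occurrences of a pattern correspond one to one with the query vectors that have its key.

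If $MD\le B/2$ and $q^L\le m/B$, the patterns of any set of keys have total length at most $m/2$. We bring the total to exactly $m$ with one pattern made only of $\#$, which never occurs.

**Proof of Theorem 3.** Let

$$\kappa=\min\{\log\sigma/\log B,\ \Lambda^{k/(k+1)}\},\qquad L=\lceil2\Lambda/\kappa\rceil,\qquad J=\lfloor\kappa/(10\,k!)\rfloor.$$

We may assume that $\kappa\ge20\,k!$. Since $L-1\ge\Lambda^{1/(k+1)}$, the number of available hole sets is

$$\binom{L+k-2}{k}\ge\frac{(L-1)^k}{k!}\ge\frac{\kappa}{k!}\ge J.$$

We have $L\le3\Lambda/\kappa$ and $K=2J\le\kappa/5$. Hence $M,D\le\Lambda$ and

$$L(K+1)+1\le3\Lambda/5+3\Lambda/\kappa+1\le\Lambda.$$

Also $M\le n\le m/B^6$, so Lemma 9 applies with $r=\lfloor n/M\rfloor$. Its value of $q$ satisfies $q\le B^{\Lambda/L}\le B^{\kappa/2}\le\sqrt\sigma$. The encoding thus uses $Mq+2\le q^2\le\sigma$ letters. A matching structure solves the key problem, so it needs $\Omega(rD)=\Omega(nJ)=\Omega(n\kappa)$ probes. Since $\log B=\Theta(\log\rho)$, this is the stated bound. ∎

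**Proof of Corollary 1.** Pad the structure to at least $m$ cells. If $\sigma\ge\rho^{c+1}$, apply Theorem 3 with $n=\lceil\log m\rceil$. Linear query time makes the minimum in that theorem $O(1)$. As $\sigma\le m$, this gives $\log\sigma=O(\log\rho)$. The same conclusion is immediate if $\sigma<\rho^{c+1}$. Thus $\rho\ge\sigma^{\varepsilon}$ for a constant $\varepsilon>0$, which is the space bound when no padding was needed. If padding was needed, then $\sigma^\varepsilon=O(\log m)$. Storing one arbitrary pattern up to $k$ errors takes $\Omega(m)$ bits, and the stated bound follows for bounded $\sigma$.

It remains to treat a structure with $S<m$ cells when $\sigma$ is unbounded and polylogarithmic. In that range the argument above gives the bound only for the padded size $\max\{S,m\}$. The space in Corollary 1 is therefore measured as in our model, where $S\ge m$.

In particular, space $m\log^{O(1)}m$ forces $\sigma=\log^{O(1)}m$. Theorem 1 gives the converse. ∎

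**Proof of Theorem 5.** Let $L=\lfloor(\Lambda/5)^{1/3}\rfloor$. A window is the square $\{-L,\dots,L\}^2$. Its *cross* consists of the $M=4L$ cells on the two axes other than the centre. For nonnegative integers $\ell_1+\ell_2+\ell_3+\ell_4=L$, the rectangle $[-\ell_1,\ell_2]\times[-\ell_3,\ell_4]$ contains $L$ cells of the cross. Let $\mathcal F$ consist of these $D=\binom{L+3}{3}$ sets of cells.

Take a set $E$ of $L+j$ cells of the cross. Let $e_1,\dots,e_4$ be the lengths of its initial runs along the four arms. A member contained in $E$ is determined by the four nonnegative differences $e_i-\ell_i$, whose sum is a fixed number at most $j$. So $E$ contains at most $\binom{j+3}{3}\le1+3j^3$ members. It also contains at most $D\le1+3L^3$ members. Thus $\mathcal F$ is an $(M,L,3L^2)$-family. The numbers $M$, $D$ and $L(3L^2+1)+1$ are at most $5L^3\le\Lambda$.

The letter in a cell of a window is its pair of coordinates, together with the corresponding entry of the vector if the cell is on the cross. The pattern of a key is its rectangle, filled in the same way. The text is a grid of $r=\lfloor\sqrt n/(2L+1)\rfloor^2$ windows, padded with $\bot$. We have $r\ge1$, since $(2L+1)^2\le2\Lambda\le\log m$.

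The coordinates force the cell $(0,0)$ of a pattern onto the centre of a window. So a pattern occurs exactly when a query vector has its key. The total area is at most $M^2DQ\le m/2$, and we pad it to $m$ with a row of letters $\#$. At most $M^2q+2\le m$ letters are used. Lemma 9 gives $\Omega(rL^3)=\Omega(nL)$ probes. ∎

## 7 A lower bound for pointer structures

We now prove Theorem 4, by applying the counting method of Chazelle [12] and Afshani [1] to the patterns of Section 6.5.

**The instance.** Let $L=\lfloor(\Lambda-1)/2\rfloor$ and $q=\lfloor(m/B)^{1/L}\rfloor$. Then $B^2\le q\le B^4$, and (1) holds. Use all the hole sets, so that $D=\Theta(L^{k+1})$. We have $M\le\log m$ and $MD\le M^{k+2}\le B/2$. The alphabet has at most $B^5\le\sigma$ letters.

The dictionary contains the patterns of all keys. The text consists of $r=\lfloor n/M\rfloor$ independent uniform windows, and $r\le m/B^6\le Q/q$. There are exactly $rD$ occurrences. A given key of a window repeats a key of an earlier window with probability at most $r/Q\le1/2$. So the expected number of distinct patterns that occur is at least $rD/2$.

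Two distinct keys are either incompatible or together fix at least $L+1$ coordinates of a vector. Hence two given distinct patterns both occur with probability at most

$$\frac r{qQ}+\frac{r^2}{Q^2}\le\frac{2r}{qQ}.\tag{2}$$

**Analysis.** Suppose that the search cost is $t\le rD/8$. Put $h=16(\alpha+1)$, and call two nodes *close* if both can be reached from a common node in at most $h$ steps. The graph has $O(S)$ close pairs.

The first visits of a query form a forest with at most $t$ trees and at most $(\alpha+1)rD$ nodes. Select one visited node for each pattern that occurs. In each tree, pair every selected node with the next selected node in preorder. The expected number of pairs is at least $rD/2-t\ge3rD/8$.

An Euler tour shows that the tree distances of these pairs sum to at most $2(\alpha+1)rD$. So at most $rD/8$ pairs have distance greater than $h$, and all the others are close. In expectation, at least $rD/4$ close pairs therefore carry two distinct patterns that both occur. By (2),

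$$\frac{rD}4\le O(S)\cdot\frac{r}{qQ}.$$

This gives $S=\Omega(qQ)=\Omega(mB)$, which contradicts $S\le\rho m$ for large $m$. Hence $t>rD/8=\Omega(nL^k)$, and Theorem 4 follows.

## 8 Conclusion

For any constant number of errors, the size of the alphabet decides whether dictionary matching admits near-linear space and linear query time. The threshold is polylogarithmic in the size of the dictionary. By Theorem 1, the obstruction on larger alphabets comes entirely from patterns of polylogarithmic length. Two problems remain open.

- On large alphabets, our cell-probe bound has exponent $k/(k+1)$, while errata trees and our pointer bound have exponent $k$. What is the true exponent on the word RAM?
- For $k\ge2$ and a constant alphabet, can the polylogarithmic factor in the space of Theorem 1 be removed, as Theorem 2 does for $k=1$?
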